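# Dressed vortex loops and the exact dynamical critical point of interacting 3D fermion matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For free fermions in three dimensions, the first dynamical quantum phase transition (DQPT) after a quench coincides with the birth of a vortex loop in the Green's function. Approximate calculations indicate that interactions separate these two events. We prove that the coincidence is exact for a different one-particle function, the ratio of the Loschmidt amplitudes without and with one hole. We treat two-band quenches whose first loop is born at a single nondegenerate point, with an arbitrary weak finite-range interaction. The ratio continues analytically in time and nucleates a vortex loop at a time $t_c$ that is analytic in the couplings. The rate function is analytic before $t_c$. For almost all couplings it is singular exactly at $t_c$, with the free exponent 2 and an amplitude fixed by the geometry of the dressed loop.

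***Introduction.*** A DQPT is a non-analytic point in time of the rate at which the return probability decays with system size [1]. For free two-band fermions in three dimensions (3D), Kosior and Heyl [2] showed that the zeros of the Green's function form loops in momentum space, and that DQPTs accompany changes in the number of loops. When a loop is born, the second derivative of the rate function jumps [2,3].

Less is known with interactions. Using a truncated first-order Magnus expansion, Ref. [2] found that the loops persist, but that their birth time no longer equals the DQPT time. The relation between the two was left open. There are numerical and perturbative results for chains [4,5], and a solution for an interaction that is local in momentum [6]. Nonintegrable models in two and three dimensions are beyond the system sizes accessible to numerics [3].

Here we establish an exact relation for the first transition. We identify the function whose vortex loop is born at the interacting critical time, and we determine the singular term of the rate function. To our knowledge, neither has been obtained before for short-range interactions in 3D.

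Near its birth, a loop behaves like the Fermi surface of a dilute spinless gas, for which interactions are known to be irrelevant [7]. The closest rigorous result is the Pokrovsky–Talapov law for interacting planar dimers [8]. Our problem has complex weights, and its propagator is singular on a curve instead of at isolated points, so a different argument is needed beyond the transition.

***Setup and observables.*** On a periodic cubic lattice with $N=L^3$ sites, consider
$$
H=\sum_k \hat c_k^\dagger(\vec h_k\cdot\vec\sigma)\hat c_k+\eta V. \tag{1}
$$
The vector $\vec h$ lies in the real space $\mathfrak h$ of trigonometric polynomials of degree at most $n_0\ge1$ in each $k_i$. The interaction $V$ is any fixed Hermitian, translation-invariant, finite-range operator that conserves particle number. We take it normal ordered, with no constant term.

The initial state is a filled band, $|\psi_0\rangle=\prod_k\hat a_k^\dagger|0\rangle$, with $\hat a_k^\dagger=\sum_\sigma u_\sigma(k)\hat c^\dagger_{k\sigma}$. Here $u$ is a periodic real-analytic unit spinor, as for the normal insulator of Ref. [2]. We put $\vec n_k=-u^\dagger\vec\sigma u$.

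The Loschmidt amplitudes without and with one hole are
$$
Z_L(t)=\langle\psi_0|e^{-iHt}|\psi_0\rangle,\qquad 
Z_{L,k}(t)=\langle\psi_0|\hat a_k^\dagger e^{-iHt}\hat a_k|\psi_0\rangle . \tag{2}
$$
Since $Z_L$ may vanish, we define the rate function by
$$
\lambda=\liminf_{L\to\infty}\lambda_L,\qquad \lambda_L=-N^{-1}\ln|Z_L|^2 . \tag{3}
$$
For $\eta=0$ one has $Z_L=\prod_kg_k$ and $Z_L/Z_{L,k}=g_k$, where
$$
g_k(t)=\cos\epsilon_kt+i\,d_k\sin\epsilon_kt,\qquad \epsilon_k=|\vec h_k|,\qquad d_k=\vec n_k\cdot\vec h_k/\epsilon_k . \tag{4}
$$
This is the complex conjugate of the free Green's function of Ref. [2].

***Birth of a vortex loop.*** The zeros of $g$ lie on $\mathcal M=\{k:\vec n_k\cdot\vec h_k=0\}$. We call the first birth *simple* if:

- $\epsilon|_{\mathcal M}$ attains its maximum $\epsilon^*>0$ at a single point $k^*$;
- $\nabla d(k^*)\neq0$;
- the maximum is nondegenerate.

This is an open condition. It can also be enforced by an arbitrarily small change whenever $\nabla d\ne0$ at some maximizer $k^*$. Multiplying $\vec h_k$ by $1-\gamma\sum_i[1-\cos(k_i-k_i^*)]$, with small $\gamma>0$, leaves $\mathcal M$ unchanged and makes the maximum unique and nondegenerate. For the Weyl quench $m_z:2.5\to0$ of Ref. [2], one has $\epsilon^2=2.5\cos k_z$ on $\mathcal M$ and can take $k^*=(\pi/3,\pi/3,0)$.

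Near $k^*$, the first Fisher zero of mode $k$ is the complex time
$$
\tau(k)=(\pi/2+i\,\mathrm{artanh}\,d_k)/\epsilon_k .
$$
Relabel and orient the axes so that $\mathrm{Im}\,\partial_z\tau(k^*)>0$. The surface $\mathrm{Im}\,\tau=0$ is then a graph over $p=k_\perp-k_\perp^*$. On it, $\tau=t_c+\frac12p\cdot Tp+\dots$ with $T>0$. Define
$$
\kappa=\frac{\mathrm{Im}\,\partial_z\tau(k^*)}{|\partial_z\tau(k^*)|^2},\qquad A=\frac{\kappa}{2\pi\sqrt{\det T}} . \tag{5}
$$
The singular part of the free rate function is $-A(t-t_c)_+^2$ to leading order.

***Effects of interactions.*** Our result is that this structure survives with $g$ replaced by a dressed amplitude $\mathcal G$.

**Theorem.** *Let $h_0$ have a simple first birth. There are a neighborhood $\mathcal U$ of $(h_0,0)$ in $\mathfrak h\times\mathbb R$, constants $\delta,K>0$, and real-analytic functions $t_c$ and $A>0$ on $\mathcal U$. There are also functions $\mathcal G_k(t)=g_k(t)+O(\eta)$ and $\lambda_{\rm reg}(t)$, real-analytic in all variables for $0\le t<t_c+\delta$. With $s=t-t_c$, they have the following properties.*

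*(i) For every $(h,\eta)\in\mathcal U$ and $0\le t<t_c$,*
$$
Z_L/Z_{L,k}\to\mathcal G_k(t)\ne0\ \text{ uniformly in }k,\qquad \lambda_L(t)\to\lambda_{\rm reg}(t).
$$
*At $s=0$, $\mathcal G$ vanishes at exactly one momentum. For $0<s<\delta$, its zero set is one contractible vortex loop. The numbers $t_c$ and $A$ are obtained as in Eq. (5) from the dressed zero $\tau(k)$, defined by $\mathcal G_k(\tau(k))=0$.*

*(ii) For every $(h,\eta)\in\mathcal U$ and $0<s<\delta$,*
$$
\lambda\ge\lambda_{\rm reg}-As^2-Ks^{9/4}.
$$

*(iii) For Lebesgue-almost every $(h,\eta)\in\mathcal U$, as $\bar s\downarrow0$,*
$$
\frac1{\bar s}\int_0^{\bar s}\big|\lambda(t_c+s)-\lambda_{\rm reg}(t_c+s)+As^2\big|\,ds=O(\bar s^{\,11/5}). \tag{6}
$$

By (i) and (iii), $\lambda$ has no second-order Taylor expansion at $t_c$. For almost all couplings, therefore, the first DQPT occurs exactly when the number of vortex loops of $\mathcal G$ changes from zero to one. For all couplings, the propagator $\lim Z_{L,k}/Z_L$ first diverges at this same time.

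The proof is in the Supplemental Material and has three main steps.

1. We treat one lattice direction as a time axis and shift its momentum into the complex plane. The shifted theory stays gapped through $t_c$. A Schwarz-lemma argument shows that its self-energy continues back to real momenta, which defines $\mathcal G$.
2. We integrate the physical theory scale by scale, using the propagator $1/\mathcal G$. Causality makes the quadratic terms exponentially small, and antisymmetry makes the quartic terms irrelevant. No coupling runs. This gives (i) and (ii).
3. We join the interacting Hamiltonian to a free one by an analytic curve on which $t_c$ and $A$ are constant. Along it $\ln|Z_L|$ is subharmonic, and the bound (ii) is saturated at the free end. This forces (iii).

Imaginary gauge transformations were used to bound fermionic correlations in Ref. [9]. The analytic behavior below threshold is an analog of the Silver Blaze property [10]. Holding dressed data fixed by adjusting bare ones follows Ref. [11].

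***Summary and perspectives.*** The link between vortex loops and DQPTs is exact at weak coupling, provided the loops are those of $\mathcal G$. Interactions move the critical time and change the amplitude analytically, and they leave the exponent unchanged.

The result has four limitations.

- Statement (iii) holds in the mean over time, and we have not excluded a null set of exceptional couplings.
- For $t>t_c$, $\mathcal G$ is defined by analytic continuation. We do not claim that $Z_L/Z_{L,k}$ converges there.
- Degenerate or simultaneous births are not covered. This includes the Weyl quench of Ref. [2] without the small deformation above.
- Later events, such as loop reconnections, remain open.

## Supplemental Material

Below, $K$ and $c$ denote large and small positive constants, uniform in the parameters. Momentum integrals are normalized, $t_0$ is the free critical time of $h_0$, and $x=(x_\perp,z)$.

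### S1. Tree expansion

The Grassmann weight $e^{\bar\psi g\psi}$ has covariance $C(x-y)=\langle\bar\psi_y\psi_x\rangle$, with $\hat C(k)=\sum_xC(x)e^{-ikx}=1/g_k$. An *interaction* $U$ is a translation-invariant series of nonconstant monomials, each with equally many $\bar\psi$ and $\psi$. Define $\mathcal R(C,U)=(\omega,U')$ by
$$
\ln\int d\mu_C(\phi)\,e^{U(\psi+\phi)}=N\omega+U'(\psi).
$$
On $\mathbb Z^3$, this means the cumulant series.

We call the factors of a monomial *legs*. A leg $e$ is a linear combination of $\psi$'s or of $\bar\psi$'s, with a base point and a size $|e|$. The *plain* legs $\psi_x,\bar\psi_x$ have base point $x$ and size 1. For a given way of writing $U$ in legs, put
$$
\|U\|_{\rho,w}=\sum_{\text{monomials mod translations}}|\text{coefficient}|\;w(\mathrm{diam})\prod_e\rho|e| .
$$
Here diam is the diameter of the set of base points in some norm, and $w(r)$ is $1$, $1+r$ or $e^{br}$. Any further labels of the legs are summed or integrated in this norm.

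**Lemma 1.** *Assume:*

*(a) Every minor of $C(e,e')$ is bounded by $\prod\gamma|e|$, the product running over its legs. The same holds after multiplying the entries by inner products of unit vectors attached to the legs.*

*(b) For base points $x,x'$, $|C(e,e')|\le|e||e'|\,\bar c(x-x')$, with $\sum_x\bar c(x)w(|x|)\le\alpha$.*

*If $16\alpha\gamma^{-2}\|U\|_{\rho+2\gamma,w}\le1$, the series converges and*
$$
|\omega|+\|U'\|_{\rho,w}\le2\|U\|_{\rho+2\gamma,w}.
$$

*Proof.* We use the standard tree formula [12]. It writes the cumulant of $m$ monomials as a signed sum over spanning trees of contractions. Each term is the product of its tree lines times a probability average of determinants of the type in (a).

A monomial with $n$ legs and $m_i$ tree lines contributes at most
$$
\frac{n!}{(n-m_i)!}(\rho+\gamma)^{n-m_i}\le m_i!\,\gamma^{-m_i}(\rho+2\gamma)^n .
$$
Summing over positions gives a factor $\alpha$ per tree line, since $w$ is submultiplicative. There are $(m-2)!/\prod(m_i-1)!$ trees with given degrees. The sum of $\prod m_i$ over degree sequences is $\binom{3m-3}{m-2}\le8^{m-1}$.

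The $m$th term is therefore at most $(8\alpha/\gamma^2)^{m-1}\|U\|^m_{\rho+2\gamma,w}$, which also holds for $m=1$. ∎

By Gram's inequality, (a) holds if
$$
\int|\hat C|\,|\hat e|^2\le\gamma^2|e|^2\quad\text{for all legs}, \tag{S1}
$$
where $\hat e(k)$ is the Fourier multiplier of the leg. For plain legs one can take $\gamma=\sqrt\alpha$. We use three consequences of the lemma.

**(C1)** $\mathcal R$ is holomorphic in its data. A sum of covariances can be integrated in successive steps whenever the series converge, because this is an identity of power series in $U$.

**(C2)** Write $U_L\to U$ if the difference between $U_L$ and the periodization of $U$ tends to zero in the norm with $w=1$. If $U_L\to U$ and $C$ is periodized, then $\omega_L\to\omega$ and $U'_L\to U'$. Indeed, the tree lines unfold to $\mathbb Z^3$, while the determinants converge pointwise and are bounded by (a). Dominated convergence applies.

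**(C3)** Define the *shift* $C^{[a]}(x)=e^{-az}C(x)$, so that $\hat C^{[a]}(k)=\hat C(k-iae_z)$. Define $U^{[a]}$ by attaching $e^{-az}$ to each $\bar\psi_x$ and $e^{az}$ to each $\psi_x$. These factors cancel on internal lines.

Whenever Lemma 1 applies, the lattice kernels of $\mathcal R(C,U)$ are therefore independent of the shift used to compute them, after undoing it. They are also independent of how $U$ is written in legs. To see this, truncate $U$ in degree. Each cumulant is then the same finite sum of absolutely convergent graphs, and the truncation can be removed by Lemma 1.

Finally, let $\bar\psi Q\psi$ be the quadratic part of $U'$. The full propagator is
$$
\hat C-\hat C^2\hat Q=\frac1{\hat C^{-1}+\hat\Sigma},\qquad \Sigma=Q(1-CQ)^{-1}. \tag{S2}
$$
As a series in $U$, the self-energy $\Sigma$ is the sum of the one-particle irreducible graphs.

### S2. Reduction to a three-dimensional integral

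**Lemma 2.** *There is $a_1>0$ such that, for each fixed $\rho$, the following holds for $(h,t,\eta)$ in a complex neighborhood of $\{h_0\}\times[0,t_0+1]\times\{0\}$:*
$$
Z_L=\int D\psi\,e^{\bar\psi g\psi+W_L},\qquad Z_{L,k}=\int D\psi\,\bar\psi_k\psi_k\,e^{\bar\psi g\psi+W_L}.
$$
*Here $W_L\to W$, the interaction $W$ is holomorphic, and $\|W^{[a]}\|_{\rho,e^{a_1r}}\le K|\eta|$ for $|a|\le a_1$.*

*Proof.* Abbreviate $h=\vec h\cdot\vec\sigma$. For unnormalized coherent states, the Dyson series and Wick's theorem give
$$
\langle\bar\xi|e^{-iHt}|\xi\rangle=e^{\bar\xi e^{-ith}\xi}\int d\mu(\phi)\exp\Big[-i\eta t\int_0^1\!d\theta\;V\big(\bar\phi_\theta+\bar\xi e^{-i(1-\theta)th},\ \phi_\theta+e^{-i\theta th}\xi\big)\Big].
$$
The covariance is $\mathbf 1_{\theta>\theta'}\,e^{-i(\theta-\theta')th}$.

By Theorem 1.3 of Ref. [13], a matrix $\mathbf 1_{\theta>\theta'}\langle X_e,Y_{e'}\rangle$ with $\|X_e\|,\|Y_{e'}\|\le\gamma$ satisfies (a). (See Ref. [14] for a related real-time construction.) Condition (b) holds with exponential weights because $h$ has finite range. Since $V$ is a polynomial, Lemma 1 applies at any fixed radius for small $\eta$. No constant term arises, as $H|0\rangle=0$.

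Now set $\xi_k=u(k)\psi_k$ and $\bar\xi_k=\bar\psi_k u^\dagger(k)$. The Berezin integral extracts the diagonal matrix element in the filled band. Inserting $\bar\psi_k\psi_k$ extracts the one with mode $k$ empty.

The kernels now attached to the external legs decay exponentially, since $u$ is analytic, so they cost a constant per leg. The construction commutes with small shifts, and (C2) gives $W_L\to W$. ∎

### S3. The dressed amplitude

Write $k=k^*+(p,q)$. Near $k^*$, the zeros of $g$ are $q=iE(p,t)$, where $\tau(k^*+(p,iE))=t$. Linearizing about the surface $\mathrm{Im}\,\tau=0$ gives
$$
E=iv\cdot p+\tfrac12p\cdot Bp-\kappa's+O(|p|^3+|p||s|+s^2), \tag{S3}
$$
with $v$ real, $\mathrm{Re}\,B=\kappa T$ and $\mathrm{Re}\,\kappa'=\kappa$. These coefficients depend only on the Taylor polynomial of $\tau$ of degree two.

At $(h_0,t_0)$ we have $\mathrm{Re}\,E\ge0$, and $k^*$ is the only real zero. For small $a$, therefore, $g$ has no zeros with $k_\perp$ real and $-5a\le\mathrm{Im}\,k_z<0$. By compactness there is $0<b\le a/4$ such that $g$ has no zeros in
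$$
-5a\le\mathrm{Im}\,k_z\le-a/2,\qquad|\mathrm{Im}\,k_\perp|\le2b, \tag{S4}
$$
for all complex $(h,t)$ near $(h_0,t_0)$. Moving contours shows that the *retarded inverse* $C(x)=\int_{\mathrm{Im}\,k_z=-a}e^{ikx}/g_k$ obeys
$$
|C(x)|\le Ke^{-2b|x_\perp|}\times\begin{cases}e^{az/2},&z\ge0,\\ e^{-5a|z|},&z<0.\end{cases} \tag{S5}
$$
Let ext denote the extent of a monomial in the $z$ direction.

**Lemma 3.** *Let $C$ obey (S5). Let $U^{[a]}$ have norm $O(\eta)$ at a sufficiently large fixed radius, with the weight $e^{3a\,\mathrm{ext}+b\,\mathrm{diam}}$. Then, for small $\eta$,*
$$
|\Sigma(x)|\le K|\eta|\,e^{-2a|z|-b|x|}.
$$

*Proof.* Multiply each monomial by $\zeta^{\rm ext}$, and multiply $C(x)$ by $\zeta^{|z|}$ when $z<0$. For $|\zeta|\le e^{3a}$, Lemma 1 applies to the shifted data with weight $e^{br}$. With (S2), it gives a holomorphic function of $\zeta$ satisfying
$$
|\Sigma_\zeta(x)|\le K|\eta|e^{az-b|x|}.
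$$

Consider a graph for $\Sigma(x)$ and one of the $|z|$ half-integer planes between its external legs. Suppose that no monomial straddles this plane and that no backward line, meaning one with $z<0$, crosses it. Each monomial is neutral, and each side of the plane has one external leg. Charge conservation then allows exactly one crossing line, so the graph is reducible.

Each of these planes thus contributes at least one power of $\zeta$ to an irreducible graph. Hence $\Sigma_\zeta(x)$ vanishes to order $|z|$ at $\zeta=0$. The Schwarz lemma supplies a further factor $e^{-3a|z|}$ at $\zeta=1$. ∎

Apply the lemma with $U=W$ and $4a\le a_1$, and define
$$
\mathcal G=g+\hat\Sigma .
$$
This function is holomorphic in $(h,t,\eta)$, and in $k$ for $|\mathrm{Im}\,k_z|<2a$, $|\mathrm{Im}\,k_\perp|<b$. That region contains all real momenta.

Now replace $a$ by $a/4$, decrease $b$, and shrink the parameter neighborhood so that $\mathcal G$ has no zeros in (S4). **From here on, $C$ is the retarded inverse of $\mathcal G$, and $U=W-\bar\psi\Sigma\psi$.** This pair satisfies the hypotheses of Lemma 3.

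The self-energy of $(C,U)$ vanishes identically. Indeed, on a torus with periodized shifted kernels, the actions $\bar\psi g\psi+W$ and $\bar\psi\mathcal G\psi+U$ are equal. By (C2), their common propagator tends to $1/\mathcal G$, so (S2) gives $Q=0$.

Let $\omega_\infty$ be the constant term of $\mathcal R(C,U)$, computed with the shift, and set
$$
f=\int_{\mathrm{Im}\,k_z=-a}\ln|\mathcal G|+\mathrm{Re}\,\omega_\infty,\qquad\lambda_{\rm reg}=-2f. \tag{S6}
$$
Locally, $f$ is the real part of a holomorphic function of $(h,t,\eta)$.

### S4. Curves with fixed critical data

Since $\partial_tg\ne0$ at $(k^*,t_0)$, the equation $\mathcal G=0$ has a unique holomorphic solution $t=\tau(k;h,\eta)$ nearby. For real $\bar h$ near $h_0$, let $\mathcal J(h,\eta)\in\mathbb C^{10}$ list the Taylor coefficients of $\tau$, up to order two, at the free birth point $k^*(\bar h)$.

At $\eta=0$, the derivative of $\mathcal J$ with respect to real $h$ is onto $\mathbb R^{20}$. To see this, note that at $k^*$ the gradients of $\epsilon$ and $d$ with respect to $\vec h_k$ are $\vec h/\epsilon$ and $\vec n/\epsilon$, which are orthogonal. The map $\delta\vec h_k\mapsto\delta\tau(k)\in\mathbb C$ therefore has an analytic right inverse near $k^*$.

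It remains to realize any second-order Taylor polynomial of $\delta\vec h$ within $\mathfrak h$. This is done with the functions $1$, $\sin\Delta_i$, $1-\cos\Delta_i$ and $\sin\Delta_i\sin\Delta_j$ for $i\ne j$, where $\Delta=k-k^*$.

The implicit function theorem now gives a real-analytic $h(\bar h,\eta)$ with
$$
h(\bar h,0)=\bar h,\qquad\mathcal J(h(\bar h,\eta),\eta)=\mathcal J(\bar h,0). \tag{S7}
$$
It extends holomorphically to a disc $|\eta|<\eta_0$, where (S7) persists.

The map $(\bar h,\eta)\mapsto(h,\eta)$ is an analytic diffeomorphism near $(h_0,0)$. We take $\mathcal U$ to be its image for real $|\eta|<\eta_0/4$, and give $k^*$, $t_c$ and $A$ the free values of $\bar h$. They are analytic on $\mathcal U$.

In what follows, $\eta$ is complex on such a curve and $s$ is real and small. By (S7), the zeros $q=iE$ of $\mathcal G$ obey (S3) with the coefficients of $\bar h$. On a fixed small disc of $p$, the function $\mathrm{Re}\,E$ is uniformly convex, and
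$$
\mathrm{Re}\,E\ge c|p|^2-Ks\quad(s\ge0),\qquad \mathrm{Re}\,E\ge c(|p|^2+|s|)\quad(s<0). \tag{S8}
$$
The real zeros of $\mathcal G$ are given by $\mathrm{Re}\,E=0$ and $q=-\mathrm{Im}\,E$. They form the empty set for $s<0$, one point for $s=0$, and one small closed curve for $s>0$. On that curve $\nabla_p\mathrm{Re}\,E\neq0$, so the phase of $\mathcal G$ winds by $\pm2\pi$ around it. This proves the geometric claims in (i).

The winding number of $\mathcal G$ along the line $\mathrm{Im}\,k_z=-a$ is zero. Indeed, $\mathcal G$ deforms without zeros first to $g$, then to $g$ at real $k$ and $t<t_0$, and finally to $g(0)=1$. Jensen's formula in $k_z$ and (S3) then give
$$
\int_{k\ \rm real}\ln|\mathcal G|+\mathrm{Re}\,\omega_\infty-f=\int\frac{d^2p}{(2\pi)^2}(-\mathrm{Re}\,E)_+=\tfrac12As_+^2+O(s_+^{5/2}). \tag{S9}
$$

### S5. Bounds on the propagator

Let $\chi_\perp(p)$ be a smooth cutoff in the small disc, equal to one near $p=0$. Moving the $k_z$ contour across the pole gives
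$$
C(x)=\mathbf 1_{z\ge0}\,e^{ik^*x}\int\frac{d^2p}{(2\pi)^2}\,\chi_\perp r\,e^{ip\cdot x_\perp-zE}+C^f(x). \tag{S10}
$$
The residue $r(p,t)$ is smooth. The remainder obeys $|C^f(x)|\le K_ne^{-c|z|}(1+|x_\perp|)^{-n}$ for every $n$.

Let $\chi$ be smooth, with values in $[0,1]$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For $\ell$ a power of two, put
$$
C_{\le\ell}(x)=\chi(z/\ell)C(x),\qquad D_\ell=C_{\le\ell}-C_{\le\ell/2}.
$$
Fix $M=2^{14}$ and define
$$
\Lambda_j=M^{-j},\qquad \ell_j=\Lambda_j^{-2},\qquad y=x_\perp-vz,\qquad |x|_j=\Lambda_j^2|z|+\Lambda_j|y|.
$$
Then $|x|_{j+1}\le|x|_j/M$.

At scale $j$ we allow plain legs and *difference legs*
$$
\psi_x-e^{-ik^*\xi}\psi_{x+\xi},\qquad \xi\in\mathbb Z^3,\quad0<|\xi|_j\le1 .
$$
Such a leg has base point $x$ and size $|\xi|_j\ge\Lambda_j^2$. Every allowed leg satisfies
$$
|\hat e|/|e|\le1+\ell_j|q+v\cdot p|+\sqrt{\ell_j}\,|p|. \tag{S11}
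$$

**Lemma 4.** *There is $\gamma_0$, independent of $M$, such that (S1) holds strictly with $\gamma=\gamma_0\Lambda_j$ for the following covariances:*

1. *$C_{\le\ell_{j+1}}-C_{\le\ell_j}$, if $\ell_{j+1}s\le1$;*
2. *$C-C_{\le\ell_j}$, if $s<0$ and $\ell_j|s|\ge1$;*
3. *$\hat\Gamma=1/\mathcal G-\hat C_{\le\ell_j}$ at real $k$, if $0<\ell_js\le1$.*

*In the first two cases, (b) holds with $w=1+|x|_j$ and $\alpha=K_M\ell_j$.*

*Proof.* Let $\ell s\le1$ and substitute $p=P/\sqrt\ell$. The pole part of $D_\ell$ becomes
$$
e^{ik^*x}\,\ell^{-1}\Phi_\ell(z/\ell,\,y/\sqrt\ell).
$$
The functions $\Phi_\ell$ form a bounded set in Schwartz space. Indeed, $z/\ell\in[\frac12,2]$, and by (S3) the derivatives of $\ell(E-iv\cdot p)$ in $P$ are polynomially bounded in $|P|$ and $\ell|s|$. The exponential is controlled by (S8), which supplies a further factor $e^{-c\ell|s|}$ when $s<0$.

For $\ell\ge\ell_j$, Poisson summation and (S11) give
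$$
\int|\hat D_\ell||\hat e|^2\le K|e|^2/\ell .
$$
The mean value theorem gives (b) for $D_\ell$ with constant $K\ell^2/\ell_j$. The contributions of $C^f$ are $O(e^{-c\ell})$, which absorbs the inverse leg sizes. Summing over $\ell$ proves cases 1 and 2, using the factor $e^{-c\ell|s|}$ in case 2.

For case 3, put $\ell=\ell_j$ and $\nu=E+iq$, with $q$ chosen modulo $2\pi$ so that $|\mathrm{Im}\,\nu|\le\pi$. Sum (S10) over $z$ on the shifted contour and continue to real $k_z$. This gives
$$
\hat\Gamma=\frac{\chi_\perp r}{1-e^{-\nu}}\sum_z\Big[\chi\Big(\frac{z-1}{\ell}\Big)-\chi\Big(\frac z\ell\Big)\Big]e^{-z\nu}+O(e^{-c\ell}).
$$
Four summations by parts and (S8) bound the first term by
$$
Ke^{-c\ell|p|^2}\,|\nu|^{-1}(1+\ell|\nu|)^{-4}.
$$
The right side of (S11) is at most $K(1+\ell|\nu|)(1+\ell|p|^2)$. Integrating over $q$ therefore leaves at most
$$
Ke^{-c\ell|p|^2}\Big[1+\ln_+\frac1{\ell|\mathrm{Re}\,E|}\Big].
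$$
By uniform convexity, the set $\{p:|\mathrm{Re}\,E|\le\beta\}$ has area at most $K\beta$. The $p$ integral is thus at most $K/\ell$. ∎

At each scale there are finitely many types of leg. In cases 1 and 2, (S1) therefore also holds on all large tori.

### S6. Integration over scales

Let $\omega_\ell$, $Q_\ell$ and $\Sigma_\ell$ belong to $\mathcal R(C_{\le\ell},U)$, computed with the shift.

**Lemma 5.** *If $\ell s\le1$, then*
$$
|\omega_\ell-\omega_\infty|+\sum_x(1+|x|)|Q_\ell(x)|\le K|\eta|e^{-c\ell}.
$$

*Proof.* By (S5), the shift of $C-C_{\le\ell}$ has $\ell^1$ norm at most $Ke^{-c\ell}$. Apply Cauchy's estimate along the complex line through $C$ and $C_{\le\ell}$. This proves the bound on $\omega_\ell$. Because the self-energy of $(C,U)$ is zero, it also gives
$$
|\Sigma_\ell(x)|\le K|\eta|e^{az-c\ell}.
$$
Lemma 3 applies to $C_{\le\ell}$ uniformly in $\ell$. The geometric mean of the two bounds is
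$$
|\Sigma_\ell(x)|\le K|\eta|e^{-c\ell/2-b|x|/2}.
$$
The estimates on $D_\ell$ give $\sum_x(1+|x|)|C_{\le\ell}(x)|\le K\ell^2$. For small $\eta$, uniformly in $\ell$, the Neumann series for $Q_\ell=\Sigma_\ell(1+C_{\le\ell}\Sigma_\ell)^{-1}$ therefore converges in the unshifted norm and gives the claim. ∎

Let $U_j$ be the nonconstant part of $\mathcal R(C_{\le\ell_j},U)$. Put $\rho=4\gamma_0$ and
$$
\|\cdot\|_j=\Lambda_j^{-4}\|\cdot\|_{\rho\Lambda_j,\,1+r},
$$
with diameters and leg sizes measured at scale $j$.

**Lemma 6.** *If $\ell_js\le1$, then $U_j$ can be written in legs so that $\|U_j\|_j\le K|\eta|\Lambda_j^{1/2}$.*

*Proof.* For $j=0$, apply Lemma 1 to $C_{\le1}$. For the induction step, apply it to $U_j$ and the covariance in case 1 of Lemma 4. Its hypothesis reads $16K_M\gamma_0^{-2}\|U_j\|_j\le1$, which holds for small $\eta$.

By (C1) and (C3), the output is $U_{j+1}$. Its norm at radius $\rho\Lambda_j/2$ is at most $2\Lambda_j^4\|U_j\|_j$. Passing to the norm $\|\cdot\|_{j+1}$ multiplies the contribution of an $n$-leg monomial by at most $M^4(2/M)^n$.

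For $n\ge6$, this factor is at most $64/M^2$. For $n=4$ it equals 16, and we gain a further factor $2/M$ in each of three cases.

- If the monomial has a difference leg, the size of that leg shrinks by $1/M$.
- If all legs are plain and $\mathrm{diam}_{j+1}>1$, the new weight is $1+\mathrm{diam}_{j+1}\le2\,\mathrm{diam}_j/M$.
- If all legs are plain and $\mathrm{diam}_{j+1}\le1$, use $\psi_x^2=0$ to write
$$
\psi_x\psi_{x'}=\psi_x\big(\psi_{x'}-e^{-ik^*(x-x')}\psi_x\big).
$$
The new weight times the new leg size is at most $2\,\mathrm{diam}_j/M$.

The terms with $n\ge4$ thus have total norm at most
$$
(64/M)\|U_j\|_j=\tfrac12M^{-1/2}\|U_j\|_j .
$$
We write the quadratic term in plain legs as $\bar\psi Q_{\ell_{j+1}}\psi$. By Lemma 5, its norm is at most $K_1|\eta|\Lambda_{j+1}^{1/2}$. The induction closes with $K\ge2K_1$. ∎

### S7. Proof of the theorem

On the torus, write
$$
Z_L=\prod_k\mathcal G_k\int d\mu_{1/\mathcal G}\,e^{U_L},\qquad U_L=W_L-\bar\psi\Sigma\psi,
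$$
interpreted by continuity if some $\mathcal G_k$ vanishes. Fix $s\neq0$ and a scale $J$ with $\ell_Js\le1$. Perform the finitely many integrations of Lemma 6. By (C2),
$$
Z_L=e^{N(\omega_{\ell_J}+o(1))}\prod_k\mathcal G_k\int d\mu_\Gamma\,e^{U_{J,L}},\qquad\hat\Gamma=1/\mathcal G-\hat C_{\le\ell_J}, \tag{S12}
$$
where $U_{J,L}\to U_J$ as $L\to\infty$.

**Before the birth.** Let $s<0$ and choose $J$ with $\ell_J|s|\ge1$. By (S8), the retarded inverse is now the ordinary inverse of $\mathcal G$. Case 2 of Lemma 4 allows one more application of Lemma 1, which performs the remaining integral.

By (C1)–(C3), the total constant term tends to $\omega_\infty$, and the quadratic kernel tends to zero in $\ell^1$. Equations (S9) and (S2) then give $\lambda_L\to\lambda_{\rm reg}$ and $Z_{L,k}/Z_L\to1/\mathcal G_k$.

This covers times near $t_0$. On a remaining interval $[0,t_0-\delta']$, the function $g$ is bounded away from zero. After shrinking $\mathcal U$, Lemma 1 applies there directly and gives analytic $\mathcal G$ and $\lambda_{\rm reg}$. The two constructions agree on their overlap, since they give the same limits. This proves (i).

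**After the birth: upper bound on $|Z_L|$.** Let $s>0$ and choose $J$ with $\ell_Js\le1<\ell_{J+1}s$. Hold $U_{J,L}$ and the prefactor in (S12) fixed. The remaining expression is affine in each $\mathcal G_k$, because $1/\mathcal G_k$ enters every Wick determinant through a matrix of rank one.

Given $\beta>0$, any number of modulus less than $\beta$ is a convex combination of two numbers of modulus $\beta$. We can therefore replace each $\mathcal G_k$ by some $\mathcal G_k'$ with $|\mathcal G_k'|=\max(|\mathcal G_k|,\beta)$, leaving the large ones unchanged, without decreasing the modulus of (S12).

The modified covariance is bounded by the continuous function
$$
\frac{|1-\mathcal G\hat C_{\le\ell_J}|+2\beta|\hat C_{\le\ell_J}|}{\max(|\mathcal G|,\beta)} .
$$
As $\beta\to0$, this function tends to $|\hat\Gamma|$ in $L^1$. By case 3 of Lemma 4, the modified covariance has Gram constant at most $\rho\Lambda_J$ for small $\beta$ and large $L$.

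Expand the exponential and bound each determinant by Gram's inequality. The modulus of the integral is then at most
$$
\exp\big[N\Lambda_J^4(\|U_J\|_J+o(1))\big].
$$
Let $L\to\infty$ and then $\beta\to0$. Since $\Lambda_J^2<M^2s$, Lemmas 5 and 6 and Eq. (S9) give
$$
\limsup_LF_L(\eta)\le m:=\tfrac12As^2+Ks^{9/4},\qquad F_L:=N^{-1}\ln|Z_L|-f. \tag{S13}
$$
This holds for all complex $|\eta|<\eta_0$ on the curve (S7), with $A$ and $t_c$ independent of $\eta$. For real $\eta$ it is (ii).

**After the birth: matching lower bound.** We first treat $\eta=0$. Truncating the logarithm shows that, for every $t$,
$$
\limsup_LN^{-1}\sum_k\ln|g_k(t)|\le\int\ln|g_k(t)| .
$$
The integral of $\ln|g_k(t)|$ over $t\in(t_c,t_c+\delta)$ is continuous in $k$, because near $k^*$ the function $g$ equals $t-\tau(k)$ times a nonvanishing factor. The time integral of the Riemann sum therefore converges to that of the right side.

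The reverse Fatou lemma now forces equality for almost every $t$. For such $t$, (S9) gives
$$
\limsup_LF_L(0)\ge m-Ks^{9/4}. \tag{S14}
$$

The functions $F_L$ are subharmonic in $\eta$, because $Z_L$ is holomorphic and $f$ is harmonic. They are uniformly bounded above, since $|Z_L|\le e^{t\|H\|}$. Hartogs' lemma [15] states that, for such a sequence, a pointwise bound $\limsup F_L\le m$ implies $F_L\le m+\beta$ on any compact subset for all large $L$. We use it on $|\eta|\le\eta_0/2$.

Any nonnegative superharmonic function $P$ on that disc satisfies
$$
\int_{-\eta_0/4}^{\eta_0/4}P(\eta)\,d\eta\le KP(0).
$$
By the Riesz representation, it suffices to check this for harmonic $P$ and for Green's functions. For harmonic $P$, and for poles near the boundary, it is Harnack's inequality. For the other poles, it follows from the integrability of the logarithm on a line.

Apply this to $P=m+\beta-F_L$, along a subsequence realizing (S14). Use Fatou's lemma and let $\beta\to0$. Since $\lambda=\lambda_{\rm reg}-2\limsup F_L$, we obtain, together with (S13),
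$$
\int_{-\eta_0/4}^{\eta_0/4}\big|\lambda-\lambda_{\rm reg}+As^2\big|\,d\eta\le Ks^{9/4}\qquad\text{for almost every }s\in(0,\delta).
$$

Integrate over $0<s<\bar s_n=2^{-n}\delta$, multiply by $\bar s_n^{-16/5}$, and sum over $n$. The right side is at most $K\sum_n\bar s_n^{1/20}<\infty$. Hence (6) holds for almost every real $\eta$ on each curve, first at the values $\bar s_n$ and then for all $\bar s$ by monotonicity of the integral.

Fubini's theorem and the diffeomorphism of Sec. S4 give (iii). ∎
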